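# A short proof of Oka's principle for holomorphic submersions with sprays

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification (2020):* 32Q56, 32Q28, 32E10, 32E30

## Introduction

Over a Stein manifold, a continuous solution of an analytic problem can often be deformed into a holomorphic one. Oka [Oka] discovered this for the second Cousin problem, and Grauert [Gra] proved it for sections of bundles with homogeneous fibers. Gromov [Gro] saw that homogeneity can be replaced by the existence of *sprays*, and that local triviality can then be dropped. His theorem says that, for a holomorphic submersion onto a Stein manifold which has sprays over small open subsets of the base, the holomorphic and the continuous sections have the same weak homotopy type.

The detailed proof is due to Forstnerič and Prezelj [FP1, FP2]; see also [Fo1, Chapter 6]. It has an analytic part, consisting of a homotopy Runge theorem and a gluing theorem, and a globalization. The globalization covers the base by Cartan strings, obtained from the Morse-theoretic bumps of [HL1], and modifies *complexes* and *prisms* of local sections parametrized by the nerve of the covering. Studer [Stu] streamlined this part into a theorem on sheaves. His proof still uses complexes and strings, and the analytic part enters as a hypothesis. Kusakabe's more general theorem [Kus] rests on the same globalization. The shorter induction available for fiber bundles [FP1, Fo2] uses local triviality.

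In this paper we prove Gromov's theorem, in the full form of Theorems 1.2 and 1.5 in [FP2], without coverings, nerves, complexes, prisms, strings or Morse theory. We embed the base in $\mathbb C^N$ and consider a minimal compact convex set over which the theorem fails. Cutting off a small cap at an extreme point and gluing it back gives a contradiction. Only two pieces are ever glued, and approximation and gluing are done together in one fixed point argument. No result of Oka theory is assumed; the classical theorems we use are listed in section 3.

Several ingredients are borrowed.

- Induction on dimension at the cost of one more homotopy parameter goes back to Cartan's proof of Grauert's theorem [Car], which uses cubes. It is also related to the induction on the length of a string in [Gro, FP2].
- Half-space cuts of convex sets in local coordinates appear in [Fo2, Kus].
- Removing a small cap from a minimal convex set is a device of convexity theory, familiar from [NA].
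- The local sprays of section 3 and the splitting in Lemma 4.2 are standard (see [Fo1, Chapter 5] and [Kus, sect. 2]). Lemma 4.1 is Gromov's composition of sprays, and Proposition 4.3 is a variant of the gluing lemmas in [Gro, FP1].

The main new point is the argument of section 5, which replaces the entire globalization scheme.

## 1. The results.

Let $h\colon Z\to X$ be a holomorphic submersion. We write $Z_x=h^{-1}(x)$, and $V=\ker dh\subset TZ$ is the vertical tangent bundle.

**1.1 Definition** ([Gro]). *A* spray *over an open set $U\subset X$ consists of a holomorphic vector bundle $E\to h^{-1}(U)$ and a holomorphic map $s\colon E\to h^{-1}(U)$ such that, for every $z\in h^{-1}(U)$, we have $s(E_z)\subset Z_{h(z)}$ and $s(0_z)=z$, and the derivative of $s|E_z$ at $0_z$ maps $E_z$ onto $V_z$.*

**1.2 Theorem.** *Let $h\colon Z\to X$ be a holomorphic submersion onto a Stein manifold which has a spray over a neighborhood of each point of $X$. Then the inclusion of the space of holomorphic sections of $h$ into the space of continuous sections is a weak homotopy equivalence for the compact-open topologies.*

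We prove the following more precise statement.

**1.3 Theorem.** *Let $h\colon Z\to X$ be a holomorphic submersion onto a Stein manifold, and let $K\subset X$ be compact and $\mathcal O(X)$-convex. Suppose that $h$ has a spray over a neighborhood of each point of $X\setminus K$. Let $P$ be a compact Hausdorff space and $P_0\subset P$ a closed subset. Let $a\colon X\times P\to Z$ be continuous, with each $a(\cdot,p)$ a section of $h$ that is holomorphic on a fixed open set $U_0\supset K$, and holomorphic on $X$ if $p\in P_0$.*

*Given a metric $d$ inducing the topology of $Z$ and $\epsilon>0$, there is a homotopy $H_t\colon X\times P\to Z$ $(0\le t\le1)$, with each $H_t(\cdot,p)$ a section of $h$, such that*

1. *$H_0=a$;*
2. *$H_1(\cdot,p)$ is holomorphic on $X$ for all $p\in P$;*
3. *$H_t=a$ on $X\times P_0$ for all $t$;*
4. *$d(H_t,a)<\epsilon$ on $K\times P$ for all $t$, and all the sections $H_t(\cdot,p)$ are holomorphic on a fixed neighborhood of $K$.*

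This contains Theorem 1.5 of [FP2], where $P_0$ is also required to be a deformation retract of a neighborhood. That this restriction is unnecessary is known; see [Kus, sect. 3].

*Theorem 1.3 implies Theorem 1.2.* Take $K=\emptyset$, let $P$ be the closed unit ball of $\mathbb R^n$ $(n\ge0)$, and let $P_0=\partial P$. Then every map of $P$ to the continuous sections which sends $\partial P$ to holomorphic sections deforms, relative to $\partial P$, into the holomorphic sections. This is the standard criterion for an inclusion to be a weak homotopy equivalence. ♠

Section 2 gives the plan. Sections 3 and 4 contain the analysis, section 5 proves the theorem over compact convex sets, and section 6 passes to the limit.

## 2. Outline of the proof of the main theorem.

Embed $X$ in $\mathbb C^N$. We show, by induction on the real dimension of a compact convex set $L\subset\mathbb C^N$, that a family of sections can be made holomorphic near $L\cap X$.

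Suppose that $L$ is a minimal set for which this fails. A real hyperplane close to an extreme point divides $L$ into a small cap $B$ and a remainder $A$, which meet in a convex set $C$. The problem can be solved over $A$ by minimality, and over $B$ because $B$ is small. Over $C$ the two solutions are joined by a path of continuous sections. Since $\dim C<\dim L$, the induction hypothesis, with the path variable as an extra parameter, makes this path holomorphic. The spray over $B$ then lets us glue the two solutions, a contradiction.

## 3. Families of sections and local sprays.

Besides the embedding theorem for Stein manifolds, Cartan's Theorems A and B, and the Oka–Weil theorem for sections of holomorphic vector bundles [Hör], we use two classical results.

**Siu's theorem** [Siu]. *A locally closed Stein submanifold of a complex manifold has an open Stein neighborhood.*

**Uniform estimates for $\bar\partial$** [Ker, HL2]. *If $\Omega$ is a relatively compact, smoothly bounded, strongly pseudoconvex open set in a Stein manifold, there is a linear operator $G$, bounded in the sup norms, such that $\bar\partial(G\omega)=\omega$ for every bounded smooth $\bar\partial$-closed $(0,1)$-form $\omega$ on $\Omega$.*

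**Conventions.** In sections 3–5, $X$ is a closed complex submanifold of $\mathbb C^N$, and $P_0\subset P$ are compact Hausdorff spaces. Maps may depend on $p\in P$, which we usually omit from the notation. They are always jointly continuous, and *holomorphic* means holomorphic for each fixed $p$. Neighborhoods and estimates are uniform in $p$.

For a compact set $L\subset\mathbb C^N$, *on $L$* means on $L\cap X$, and *near $L$* means on an open neighborhood of $L\cap X$ in $X$. If $L$ is convex, then $L\cap X$ is $\mathcal O(X)$-convex. It therefore has a basis of smoothly bounded, strongly pseudoconvex, Stein neighborhoods, namely regular sublevel sets of strongly plurisubharmonic exhaustion functions [Hör, Theorem 5.1.6].

A *family over $L$* is a section of $h$ near $L$ which depends on $p\in P$ and is holomorphic for $p\in P_0$. We identify families that agree near $L$. **Homotopies of families are always fixed for $p\in P_0$.** Two elementary operations will be used.

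*Patching.* Families or homotopies over compact sets $A$ and $B$ which agree near $A\cap B$ define one over $A\cup B$.

*Cutting off.* Let $a$ be a family over $L$ (or over all of $X$), and let $a_t$ be a homotopy over a compact subset $A$ with $a_0=a$. Choose a continuous $\chi\colon X\to[0,1]$ which equals $1$ near $A$ and is supported in the domain of $a_t$. Then $a_{\chi(x)t}(x)$, extended by $a$, is a homotopy over $L$ (or $X$) which starts at $a$ and agrees with $a_t$ near $A$.

We first add parameters to the linear theory.

**3.1 Lemma.** *Let $Y$ be a Stein manifold, $T\subset Y$ a compact set, and $g\colon Y\times P\to Z'$ a holomorphic map to a complex manifold. Let $\mathcal E,\mathcal E'$ be pullbacks by $g$ of holomorphic vector bundles on $Z'$.*

*(a) If $T$ is $\mathcal O(Y)$-convex, a holomorphic section $\sigma$ of $\mathcal E$ near $T$ can be approximated uniformly on $T$ by holomorphic sections over $Y$. If $\sigma$ vanishes for $p\in P_0$, they can be chosen to do so too.*

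*(b) Finitely many holomorphic sections of $\mathcal E$ over $Y$ span $\mathcal E$ on $T$.*

*(c) A surjective holomorphic homomorphism $\phi\colon\mathcal E'\to\mathcal E$ has a holomorphic right inverse near $T$.*

*Proof.* Fix $p_0\in P$. The graph of $g(\cdot,p_0)$ has a Stein neighborhood in $Y\times Z'$, and holomorphic sections over the graph extend to this neighborhood by Theorem B. Restricting the extension to nearby graphs, we obtain:

$(*)$ A holomorphic section of $\mathcal E$ over $Y\times\{p_0\}$ extends holomorphically to a neighborhood of $T'\times\{p_0\}$ in $Y\times P$, for any given compact $T'\subset Y$.

(a) Let $T'\supset T$ be compact. For each $p_0$, approximate $\sigma(\cdot,p_0)$ by the Oka–Weil theorem and extend the result by $(*)$. A partition of unity on $P$ combines finitely many of these sections into an approximant defined near $T'$. Repeat this with summable errors along an exhaustion of $Y$ by $\mathcal O(Y)$-convex compact sets. The limit is a section over $Y$ within a given $\delta>0$ of $\sigma$ on $T$. For the last assertion, multiply it by a continuous function $P\to[0,1]$ which is $0$ on $P_0$ and is $1$ wherever $\max_T|\sigma(\cdot,p)|\ge\delta$.

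(b) Replace $T$ by its $\mathcal O(Y)$-convex hull. Theorem A and $(*)$ give spanning sections for $p$ near any $p_0$. Multiplying them by a partition of unity on $P$, we get finitely many sections near $T$ that span on $T$ for all $p$. Now apply (a).

(c) By Theorem B, $\phi$ has a right inverse for $p=p_0$. Extend it by $(*)$ to a section $R$ of $\operatorname{Hom}(\mathcal E,\mathcal E')$. Then $R(\phi R)^{-1}$ is a right inverse near $T\times\{p_0\}$. Convex combinations of right inverses are right inverses, so a partition of unity on $P$ finishes the proof. ♠

The next two lemmas do not require $h$ to have sprays.

**3.2 Lemma.** *Let $L\subset\mathbb C^N$ be compact and convex, and let $g$ be a holomorphic family over $L$.*

*(a) There is a holomorphic map $F(x,w)\in Z_x$, defined for $x$ near $L$ and $w$ near $0$ in some $\mathbb C^m$, such that $F(x,0)=g(x)$ and $\partial_wF(x,0)\colon\mathbb C^m\to V_{g(x)}$ is surjective. We call $F$ a* local spray *over $g$.*

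*(b) Let $\mathcal E$ be the pullback by $g$ of a holomorphic vector bundle. Let $\sigma$ be a holomorphic map from a neighborhood of its zero section to $Z$ which takes $\mathcal E_x$ into $Z_x$ and $0_x$ to $g(x)$, and whose fiber derivative $\mathcal E_x\to V_{g(x)}$ at $0_x$ is surjective. Then there is a holomorphic map $\ell$, defined on a neighborhood of $\{(g(x,p),p):x\in L\cap X,\ p\in P\}$ in $Z\times P$, such that*
$$\ell(z)\in\mathcal E_{h(z)},\qquad \sigma(\ell(z))=z,\qquad \ell(g(x))=0 .$$

*Proof.* (a) Let $g$ be holomorphic on a Stein neighborhood $Y$ of $L\cap X$, and let $T\subset Y$ be a compact neighborhood of $L\cap X$. For each $p_0$, the submanifold $g(Y,p_0)$ has a Stein neighborhood in $Z$. By Theorem A, finitely many vertical holomorphic vector fields on this neighborhood span $V$ along $g(T,p)$ for all $p$ near $p_0$.

By compactness of $P$, we obtain vertical holomorphic fields $\theta_1,\dots,\theta_m$ and continuous functions $\chi_i\colon P\to[0,1]$ such that $\theta_i$ is defined near $g(T\times\operatorname{supp}\chi_i)$ and the vectors $\chi_i(p)\theta_i(g(x,p))$ span $V_{g(x,p)}$ for all $x\in T$ and $p\in P$. With $\varphi_i^t$ the local flow of $\theta_i$, put
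$$F(x,w)=\varphi_1^{\chi_1w_1}\circ\cdots\circ\varphi_m^{\chi_mw_m}(g(x)),$$
where the $i$-th factor is the identity when $\chi_i(p)=0$.

(b) By Lemma 3.1(c), the fiber derivative has a right inverse $R\colon g^*V\to\mathcal E$. The fiber derivative of $\sigma\circ R$ along the zero section is the identity. By the inverse function theorem with parameters, $\sigma\circ R$ is invertible near the zero section, and we take $\ell=R\circ(\sigma\circ R)^{-1}$. ♠

**3.3 Lemma.** *A family $a$ over a point $q\in X$ is homotopic, near $q$, to a holomorphic family.*

*Proof.* Use coordinates $x$ on $X$ centered at $q$. Choose finitely many charts $(x,y)$ on $Z$ in which $h(x,y)=x$, and a partition of unity $\chi_1,\dots,\chi_k$ on $P$, such that $a(0,p)$ lies in the $j$-th chart for $p\in\operatorname{supp}\chi_j$. Let $\tau_j^u$ be translation by $(u,0)$ in that chart, and the identity if $u=0$. Since $\sum\chi_j=1$, the formula
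$$g(x)=\tau_1^{\chi_1x}\circ\cdots\circ\tau_k^{\chi_kx}(a(0))$$
defines a holomorphic family of sections near $0$, with $g(0)=a(0)$.

Let $F$ be a local spray over $g$. By Lemma 3.2(b), we have $a(x)=F(x,\xi(x))$ near $0$, where $\xi=\ell\circ a$ is continuous, vanishes at $0$, and is holomorphic for $p\in P_0$. Let $\xi'$ be the Cauchy integral of $\xi$ over the distinguished boundary of a small polydisc about $0$, and put $\eta=\xi'-\xi'(0)$. Then $\eta$ is holomorphic for all $p$, vanishes at $0$, and equals $\xi$ for $p\in P_0$. The required homotopy is $F(x,(1-t)\xi(x)+t\eta(x))$. ♠

## 4. Gluing across a hyperplane.

In this section $L\subset\mathbb C^N$ is compact and convex, $\lambda\colon\mathbb C^N\to\mathbb R$ is a real affine function, and
$$A=L\cap\{\lambda\le0\},\qquad B=L\cap\{\lambda\ge0\},\qquad C=A\cap B. \tag{4.1}$$
We assume that $h$ has a spray $(E,s)$ over a neighborhood of $B\cap X$. It is used only in the following lemma.

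**4.1 Lemma.** *Let $v_t$ $(0\le t\le1)$ be a homotopy over $B$ which is holomorphic near $C$, and let $v_0$ be holomorphic near $B$. Then there are a holomorphic map $S(x,w)\in Z_x$, defined for $x$ near $B$ and **all** $w$ in some $\mathbb C^M$, and a homotopy of holomorphic $\mathbb C^M$-valued maps $\xi_t$ near $C$, such that*

1. *$S(x,0)=v_0(x)$ near $B$, and $S(x,\xi_t(x))=v_t(x)$ near $C$;*
2. *$\xi_t=0$ if $t=0$ or $p\in P_0$;*
3. *$\partial_wS(x,\xi_1(x))\colon\mathbb C^M\to V_{v_1(x)}$ is surjective for $x$ near $C$.*

*Proof.* Let $Y$ be a Stein neighborhood of $B\cap X$ over which the spray is defined and $v_0$ is holomorphic. Apply Lemma 3.2(b) over $C$, with parameter space $P\times[0,1]$, to the map $v_t^*E\to Z$ given by $s$. We obtain maps $\ell_t$. By compactness, there is a subdivision $0=t_0<\dots<t_n=1$ such that
$$\zeta_{j,t}(x)=\ell_{t_j}(v_t(x))\in E_{v_{t_j}(x)}\qquad(t_j\le t\le t_{j+1})$$
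is defined near $C$. We have $s(\zeta_{j,t})=v_t$, and $\zeta_{j,t}=0$ if $t=t_j$ or $p\in P_0$.

Start with $M=0$ and $S=v_0$. Suppose that $S$ on $Y\times\mathbb C^M$ and $\xi_t$ for $t\le t_j$ satisfy 1 and 2. By Lemma 3.1(b), there are holomorphic sections $e_1,\dots,e_k$ of $S^*E$ over $Y\times\mathbb C^M$ which span at all points $(x,\xi_{t_j}(x))$ with $x\in C\cap X$. Define
$$\widetilde S(x,w,w')=s\Big(\sum_i w'_i\,e_i(x,w)\Big),\qquad w'\in\mathbb C^k, \tag{4.2}$$
so that $\widetilde S(x,w,0)=S(x,w)$. By Lemma 3.1(c), the surjection $w'\mapsto\sum w'_ie_i(x,\xi_{t_j}(x))$ onto $v_{t_j}^*E$ has a right inverse $R$ near $C$. Put
$$\widetilde\xi_t=(\xi_t,0)\quad(t\le t_j),\qquad \widetilde\xi_t=(\xi_{t_j},R\zeta_{j,t})\quad(t_j\le t\le t_{j+1}).$$
Then $\widetilde S$ and $\widetilde\xi_t$ satisfy 1 and 2 for $t\le t_{j+1}$.

On reaching $t_n=1$, make the enlargement (4.2) once more, with $\widetilde\xi_t=(\xi_t,0)$. By Definition 1.1, $\partial_{w'}\widetilde S(x,\xi_1(x),0)$ is surjective, which gives 3. ♠

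We write $H^\infty(U)$ for the Banach space of bounded holomorphic maps $U\to\mathbb C^M$.

**4.2 Lemma.** *There are open neighborhoods $U_A$, $U_B$ and $U_C=U_A\cap U_B$ of $A\cap X$, $B\cap X$ and $C\cap X$ in $X$, all as small as we wish, and bounded linear operators*
$$\mathcal A\colon H^\infty(U_C)\to H^\infty(U_A),\qquad \mathcal B\colon H^\infty(U_C)\to H^\infty(U_B)$$
*such that $\mathcal A\phi-\mathcal B\phi=\phi$ on $U_C$.*

*Proof.* Take a small smoothly bounded strongly pseudoconvex neighborhood $\Omega$ of $L\cap X$ and a small $\delta>0$. Put $U_A=\Omega\cap\{\lambda<\delta\}$ and $U_B=\Omega\cap\{\lambda>-\delta\}$. Let $\psi$ be a smooth function on $X$ which is $0$ where $\lambda\le-\delta/2$ and $1$ where $\lambda\ge\delta/2$. The form $\omega=\phi\,\bar\partial\psi$, extended by zero, is bounded and $\bar\partial$-closed on $\Omega$. Set $\mathcal A\phi=\psi\phi-G\omega$ and $\mathcal B\phi=(\psi-1)\phi-G\omega$, the first terms being extended by zero. ♠

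**4.3 Proposition.** *Let $a$ be a family over $L$ which is holomorphic near $A$. Suppose that there is a homotopy $v_t$ over $B$ as in Lemma 4.1 with $v_1=a$. Then for every $\epsilon>0$ there is a homotopy over $L$ from $a$ to a holomorphic family which is holomorphic near $A$ and stays within $\epsilon$ of $a$ on $A$.*

*Proof.* Take $S$ and $\xi_t$ from Lemma 4.1, write $\xi=\xi_1$, and let $F$ be a local spray over $a$ near $A$. Near $C$ we have $F(x,0)=a(x)=S(x,\xi(x))$, and the homomorphisms
$$F'=\partial_wF(x,0)\colon\mathbb C^m\to a^*V,\qquad S'=\partial_wS(x,\xi(x))\colon\mathbb C^M\to a^*V$$
are surjective. By Lemma 3.1(c), there are a holomorphic right inverse $R$ of $S'$ and a holomorphic $m\times M$ matrix $\Lambda_0$ with $F'\Lambda_0=S'$ near $C$.

Fix a compact convex neighborhood $C'$ of $C$ in $\mathbb C^N$ near which all these statements, and those of Lemma 4.1 concerning $\xi_t$, hold. Apply Lemma 4.2 with $U_C\subset C'$, with $U_A$ relatively compact in the $x$-domain of $F$, and with $U_B$ inside the $x$-domains of $S$ and $v_t$. Fix $c>\|\mathcal A\|$.

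*Step 1: A transition map close to a translation.* Approximating $\Lambda_0$ by Lemma 3.1(a), choose a holomorphic matrix $\Lambda$ on $X$ with
$$\|R(F'\Lambda-S')\|<\frac1{2c}\quad\text{on }C'.$$
For $x$ near $C'$ and small $u\in\mathbb C^M$, consider the equation
$$S\big(x,\xi(x)+u+R(x)\zeta\big)=F\big(x,\Lambda(x)u\big),\qquad \zeta\in V_{a(x)} .$$
Since $S'R$ is the identity, the implicit function theorem gives a holomorphic solution $\zeta(x,u)$ with $\zeta(x,0)=0$. Put $\rho(x,u)=R(x)\zeta(x,u)$ and $\gamma(x,u)=\xi(x)+u+\rho(x,u)$. Then
$$S(x,\gamma(x,u))=F(x,\Lambda(x)u). \tag{4.3}$$
Differentiating at $u=0$ gives $\partial_u\rho(x,0)=R(F'\Lambda-S')$. We can therefore choose $r>0$ so small that, for $|u|\le cr$,

- $\rho(x,u)$ is defined and $\|\partial_u\rho(x,u)\|\le 1/(2c)$ for $x\in C'\cap X$;
- $F(x,\Lambda(x)u)$ is defined and lies within $\epsilon$ of $a(x)$ for $x\in U_A$.

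*Step 2: Solving the gluing equation.* By Lemma 3.1(a), choose a holomorphic map $\widehat\xi\colon X\to\mathbb C^M$ with $|\widehat\xi-\xi|\le r/2$ on $C'$ and $\widehat\xi=0$ for $p\in P_0$. Since $\rho(x,0)=0$, the map
$$\phi\longmapsto \widehat\xi-\xi-\rho(\cdot,\mathcal A\phi)$$
sends the closed ball of radius $r$ in $H^\infty(U_C)$ into itself and has Lipschitz constant at most $1/2$. It depends continuously on $p$, and hence so does its unique fixed point $\phi$. For $p\in P_0$ the fixed point is $0$.

Put $\alpha=\mathcal A\phi$ on $U_A$ and $\beta=\widehat\xi+\mathcal B\phi$ on $U_B$. Then $|\alpha|\le cr$, both maps vanish for $p\in P_0$, and the fixed point equation reads
$$\gamma(x,\alpha(x))=\beta(x)\qquad(x\in U_C). \tag{4.4}$$
By (4.3), the sections $F(x,\Lambda(x)\alpha(x))$ over $A$ and $S(x,\beta(x))$ over $B$ patch to a holomorphic family $f$ over $L$.

*Step 3: A homotopy from $a$ to $f$.* Choose a continuous $\chi\colon X\to[0,1]$ with compact support in $U_C$ and equal to $1$ near $C$. First patch the constant homotopy $a$ over $A$ with the homotopy $v_{1-t+t\chi(x)}(x)$ over $B$. This deforms $a$ to a family which equals $a$ over $A$ and, over $B$, equals
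$$v_{\chi(x)}(x)=S(x,\eta(x)),\qquad \eta(x)=\xi_{\chi(x)}(x).$$
Here $\eta$ is extended by zero outside $\operatorname{supp}\chi$, which is possible because $\xi_0=0$. Note that $\eta=\xi$ near $C$.

Next define, on $U_B$,
$$\eta_t=(1-t)\eta+t\beta+\chi\cdot\big[\gamma(\cdot,t\alpha)-(1-t)\xi-t\beta\big].$$
The bracket vanishes at $t=0$, and by (4.4) also at $t=1$. Thus $\eta_0=\eta$ and $\eta_1=\beta$. Near $C$ we have $\eta_t=\gamma(\cdot,t\alpha)$. By (4.3), the homotopies $F(x,t\Lambda(x)\alpha(x))$ over $A$ and $S(x,\eta_t(x))$ over $B$ can therefore be patched. The result starts where the first homotopy ended, and it ends at $f$.

Both homotopies are holomorphic near $A$ and stay within $\epsilon$ of $a$ on $A$. They are fixed for $p\in P_0$, since then $v_t$ is constant in $t$ and $\xi,\eta,\alpha,\beta$ all vanish. ♠

## 5. Deforming families over convex sets.

**5.1 Proposition.** *Let $Q\subset L$ be compact convex sets in $\mathbb C^N$, possibly empty. Suppose that $h$ has a spray over a neighborhood of each point of $(L\setminus Q)\cap X$. Let $a$ be a family over $L$ which is holomorphic near $Q$, and let $\epsilon>0$. Then there is a homotopy $a_t$ over $L$ from $a$ to a holomorphic family such that $a_t$ is holomorphic near $Q$ and $d(a_t,a)<\epsilon$ on $Q$ for all $t$.*

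*Proof.* We use induction on the real affine dimension of $L$, proving the statement for all $Q$, $a$, $\epsilon$ and all pairs $(P,P_0)$ at once. For $L=\emptyset$, of dimension $-1$, there is nothing to prove.

Fix the data. Call a compact convex set $L'$ with $Q\subset L'\subset L$ *good* if the required homotopy exists over $L'$, and *bad* otherwise. The set $Q$ is good, by the constant homotopy. Suppose that $L$ is bad.

The intersection of a chain of bad sets is bad. Indeed, a homotopy over the intersection is defined on an open subset of $X$, which by compactness contains $L'\cap X$ for some member $L'$ of the chain. By Zorn's lemma there is a minimal bad set. Its dimension is at most that of $L$, so we may assume that it is $L$ itself.

*Step 1: Cutting off a cap.* Since $L\ne Q$ and $L$ is the convex hull of its extreme points, $L$ has an extreme point $q\notin Q$. Choose an open ball $W\subset\mathbb C^N\setminus Q$ about $q$ such that, over $W\cap X$, there is a spray and $a$ is homotopic to a holomorphic family $b$. This is possible by Lemma 3.3 if $q\in X$; otherwise take $W$ disjoint from $X$.

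The set $L\setminus W$ is nonempty, for otherwise $Q=\emptyset$ and $L$ would be good. Its convex hull is compact, and does not contain $q$ because $q$ is extreme. Hence there is a real affine function $\lambda$ with $\lambda(q)>0$ and $\lambda<0$ on $L\setminus W$. The sets (4.1) then satisfy
$$Q\subset A\subsetneq L,\qquad B\subset W,\qquad \dim C<\dim L .$$

*Step 2: The two pieces.* By minimality, $A$ is good. Cutting off the corresponding homotopy, we get a homotopy over $L$ from $a$ to a family $a'$ which is holomorphic near $A$. This homotopy is holomorphic near $Q$ and, by compactness, stays within some $\epsilon'<\epsilon$ of $a$ on $Q$. Over $B$, go from $b$ back to $a$ and then on to $a'$. This is a homotopy $v_t$ with $v_0=b$ and $v_1=a'$.

*Step 3: The common face.* Both $v_0$ and $v_1$ are holomorphic near $C$. Thus $v$ is a family over $C$ for the pair of parameter spaces
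$$P'=P\times[0,1],\qquad P'_0=(P_0\times[0,1])\cup(P\times\{0,1\}).$$
Since $C\subset W$ and $\dim C<\dim L$, the induction hypothesis applies to $\emptyset\subset C$. It gives a homotopy $v_{t,\tau}$ $(0\le\tau\le1)$ over $C$, fixed on $P_0'$, with $v_{t,0}=v_t$ and $v_{t,1}$ holomorphic.

Let $\chi\colon X\to[0,1]$ be a continuous function which equals $1$ near $C$ and is supported in the domain of $v_{t,\tau}$. Replace $v_t(x)$ by $v_{t,\chi(x)}(x)$ on that domain. The new $v_t$ is still a homotopy over $B$ from $b$ to $a'$, fixed on $P_0$, and it is now holomorphic near $C$.

*Step 4: Gluing.* Proposition 4.3 gives a homotopy over $L$ from $a'$ to a holomorphic family which is holomorphic near $A\supset Q$ and moves by less than $\epsilon-\epsilon'$ on $A$. Together with the homotopy from $a$ to $a'$ in Step 2, it shows that $L$ is good. This is a contradiction. ♠

## 6. Proof of Theorem 1.3.

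By adding a complete compatible metric to $d$, we may assume that $d$ is complete.

We first choose the embedding. Let $\iota$ be a proper holomorphic embedding of $X$ in a Euclidean space which maps $K$ into the open unit polydisc $\Delta$. For each point $x$ of the compact set $\iota^{-1}(\overline\Delta)\setminus U_0$, there is $f\in\mathcal O(X)$ with $|f(x)|>1$ and $|f|<1$ on $K$. Finitely many of the sets $\{|f|>1\}$ cover this compact set, and we append the corresponding functions to $\iota$. This realizes $X$ as a closed submanifold of some $\mathbb C^N$. If $L_j\subset\mathbb C^N$ denotes the closed polydisc of radius $j$, then
$$K\subset\operatorname{int}L_1,\qquad L_1\cap X\subset U_0 .$$
In particular, $h$ has a spray over a neighborhood of each point of $X\setminus L_1$.

Put $a^1=a$. Suppose that $a^j$ is a family over $X$ which is holomorphic near $L_j$. Apply Proposition 5.1 to $L_j\subset L_{j+1}$ and cut off. We obtain a homotopy over $X$ from $a^j$ to a family $a^{j+1}$ which is holomorphic near $L_{j+1}$. This homotopy is fixed on $P_0$, is holomorphic near $L_j$, and stays at distance less than $2^{-j}\epsilon$ from $a^j$ on $L_j$.

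Run the $j$-th homotopy on the time interval $[1-\frac1j,\,1-\frac1{j+1}]$. This defines $H_t$ for $0\le t<1$. By the estimates and the completeness of $d$, as $t\to1$ the maps $H_t$ converge uniformly on each $(L_j\cap X)\times P$ to a continuous family of sections $H_1$. For $t\ge1-\frac1j$ they are holomorphic on $X\cap\operatorname{int}L_j$, so $H_1$ is holomorphic on $X$.

The whole homotopy is fixed on $P_0$, is holomorphic on the neighborhood $X\cap\operatorname{int}L_1$ of $K$, and satisfies $d(H_t,a)<\sum_{j\ge1}2^{-j}\epsilon=\epsilon$ on $K\times P$. This proves Theorem 1.3, and with it Theorem 1.2. ♠
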